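\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Ham}{Ham}

\title{Dynamic $k$-Median and $k$-Means via Exponential Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{dynamic $k$-median problem}, the metric on clients and facilities changes over time, at most $k$ facilities may be open at each time step, and a client pays a switching cost whenever it changes facility. If the budget $k$ is replaced by opening costs, a constant approximation is known from the work of An, Norouzi-Fard, and Svensson. Their algorithm controls the number of facilities only in expectation, and the usual ways of enforcing one budget do not enforce a budget at every time step.

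We give the first constant approximation algorithms for dynamic $k$-median and $k$-means that never exceed the budget. They follow from a rounding theorem for the standard $k$-median polytope. We construct a random map from fractional to integral solutions that always respects the budget, loses a constant factor in \emph{every} metric, and is $O(1)$-Lipschitz in the number of reassigned clients. As consequences, we obtain constant approximations for evolutionary $k$-means, where centers move freely and changes of cluster labels are charged, and for the minimum mosaic problem of reconstructing $k$ founder sequences.
\end{abstract}

\section{Introduction}

The \emph{$k$-median} and \emph{$k$-means} problems ask for $k$ centers that minimize the total distance, or squared distance, from the clients to the centers serving them. When the data describe an evolving system, clustering each snapshot separately says little about the evolution, since a negligible change in the distances can rearrange all the clusters. Eisenstat, Mathieu, and Schabanel~\cite{EMS} modeled this situation by $T$ unrelated metrics on the same clients and facilities, with a \emph{switching cost} for every change of a client's facility. In their problem the facilities have opening costs and their number is free. For opening costs paid at each time step, An, Norouzi-Fard, and Svensson~\cite{ANS} gave a $14$-approximation. Its main ingredient is an LP-rounding that reacts little to small changes in the LP solution.

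This paper considers the case where the number of clusters is prescribed. In the \emph{dynamic $k$-median} and \emph{$k$-means} problems, at most $k$ facilities may be used at each time step. In the closely related \emph{evolutionary} versions, in the spirit of \cite{CKT,TBK}, there are $k$ named clusters whose centers move freely, and a client pays when the name of its cluster changes. One special case is the NP-hard \emph{minimum mosaic} problem of computational biology~\cite{Ukk,BRSV}: given a set of strings, find $k$ founder strings from which they can be assembled with the fewest breakpoints. To our knowledge, no constant approximation was known for any of these problems.

The difficulty lies in the budget. For one time step, it can be enforced by combining two solutions of a Lagrangian relaxation~\cite{JV}, or by rounding a filtered LP solution~\cite{CGTS}. With $T$ budgets, the first method yields a mixture of up to $T+1$ solutions that meets the budgets only on average. The second method depends on the metric, which may change completely while the LP solution stays the same. A budget also couples all parts of the instance. When one remote client changes its fractional connection, some facility elsewhere may have to close, and this should rarely be a facility with many clients.

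We overcome these obstacles with a single random map $x\mapsto\Phi_x$ from fractional assignments to integral ones (Theorem~\ref{thm:round}). If $x$ uses at most $k$ facilities fractionally, then $\Phi_x$ \emph{always} uses at most $k$. The map never looks at the distances, yet it loses only a constant factor in expectation, for every metric and every fixed power of the distance. Finally, for any $x$ and $x'$, the expected number of clients on which $\Phi_x$ and $\Phi_{x'}$ differ is $O(\|x-x'\|_1)$.

This gives constant approximations for all the problems above. Since the map has no memory, it can be applied online, and switching costs may be charged between arbitrary pairs of time steps. Budgets may vary with time and may be combined with opening costs. We stress that the result is qualitative: the constants that our proof produces are astronomically large, and it does not improve the ratio of~\cite{ANS} when there is no budget.

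\paragraph{Related work.}
For a single time step, it is NP-hard to approximate $k$-median within a factor below $1+2/e$ (see~\cite{JMS,OAI}). A recent preprint~\cite{OAI}, building on~\cite{BGH}, approaches this factor, and the threshold $1.463\ldots$ for facility location has been reached as well~\cite{HMM}. These roundings depend on the metric and come with no stability guarantee. In the model of~\cite{EMS}, Fotakis, Kavouras, and Zakynthinou~\cite{FKZ} studied online facility location, and Blanchard and Schabanel~\cite{BS} the sum-of-radii objective.

Other work on $k$-clustering over time keeps the metric fixed and charges for the centers, either for their movement~\cite{DLR,CHM} or for their replacement~\cite{LV,BLY}. Such bounds do not limit the number of clients that change cluster. Chakraborty et al.~\cite{CFH} count label changes, between a given clustering and the next one. Correlated sampling of fixed-size sets with exact marginals was studied by Naor et al.~\cite{NRS}. We need only upper bounds on the marginals, but our items carry weights.

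\paragraph{Overview of our approach.}
As in~\cite{ANS}, the clients are ordered at random, each piece of a facility points to its earliest client, and clients follow paths towards earlier clients. We say that a client \emph{owns} the pieces pointing to it. The owned masses add up to at most $k$, whatever the order, and they will pay for the open facilities.

The first phase chooses centers. A client owning almost a full unit ends every path that reaches it. A client owning clearly less than half a unit passes all its traffic on. A martingale argument (Lemma~\ref{lem:weight}) shows that the traffic nevertheless stays bounded, because such clients receive little. Among the remaining clients, paths are cut at positions determined by local minima of random labels, so that each cut is paid for by two clients. Every center is then paid for up to a deficit of at most $1/8$.

The second phase selects centers to give up, with probabilities proportional to their deficits. It groups the centers by the number of clients they serve and processes the groups from the largest down. A change in a small cluster therefore affects only the selection of clusters that are not much larger. The third phase merges the selected clusters with others. It uses a random greedy matching in which only the smaller side of a pair has to adapt, and this always removes enough facilities.

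Several tools are borrowed. Sampling with shared clocks is in the tradition of~\cite{KT,BNS,ANS}. Closing almost-open centers along a forest goes back to~\cite{CGTS}. Rounding prefix sums of weight classes is the idea behind the weighted paging algorithm of~\cite{BBN}. Local minima are a standard way to break symmetry on paths~\cite{CV}, and the stability of random greedy algorithms was exploited in~\cite{CHK}.

\medskip
The most immediate open question is whether the constants can be made small. We also do not know whether a constant approximation exists for the dynamic sum-of-radii problem of~\cite{BS}, where bounds on the total length of the paths do not suffice.

\section{Preliminaries}

\subsection{Clustering in Evolving Metrics}

\paragraph{Problem definition.}
Fix $p\ge1$. We are given facilities $F$ and a set $C$ of $n$ clients. For each $t\in[T]$ we are given a metric $d_t$ on $F\cup C$, an integer budget $k_t\ge1$, and opening costs $f_i^t\ge0$. Distinct points may be at distance zero. We are also given switching costs $g_{tt'}\ge0$ for $t<t'$. Let $\Ham(\phi,\phi')$ be the number of clients on which two assignments differ. The \emph{dynamic $(k,p)$-clustering problem} asks for assignments $\phi_t:C\to F$ with $|\phi_t(C)|\le k_t$ that minimize
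\[
\sum_t\sum_{i\in\phi_t(C)}f_i^t+\sum_t\sum_{j\in C}d_t(j,\phi_t(j))^p+\sum_{t<t'}g_{tt'}\Ham(\phi_t,\phi_{t'}).
\]
Dynamic $k$-median and $k$-means are the cases $p=1$ and $p=2$, with no opening costs, $g_{t,t+1}=g$, and all other $g_{tt'}$ zero.

In the \emph{evolutionary $(k,p)$-clustering problem}, the clients lie at time $t$ in a metric space $(\mathcal X_t,d_t)$, for example a Euclidean space. We choose $k$ arbitrary centers in each $\mathcal X_t$ and a label in $[k]$ for each client and time step. The \emph{clustering cost} is the sum of the $p$-th powers of the distances from the clients to the centers of their labels. Each change of a client's label between consecutive time steps costs $g$.

\paragraph{Linear programming relaxation.}
Let $\cP=\{x\in\mathbb R_{\ge0}^{F\times C}:\sum_i x_{ij}=1\text{ for all }j\}$, and put $y_i(x)=\max_j x_{ij}$. We use the relaxation of~\cite{EMS} with budget constraints added:
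\begin{equation}\label{eq:lp}
\begin{aligned}
\text{minimize }\ &\sum_{t,i}f_i^t\,y_i(x^t)+\sum_{t,i,j}d_t(i,j)^p\,x^t_{ij}+\sum_{t<t'}\frac{g_{tt'}}2\,\|x^t-x^{t'}\|_1\\
\text{subject to }\ &x^t\in\cP\ \text{ and }\ \textstyle\sum_i y_i(x^t)\le k_t\qquad\text{for all }t\in[T].
\end{aligned}
\end{equation}
Auxiliary variables turn this into a linear program of polynomial size.

\subsection{Exponential Clocks}

A \emph{clock} on a finite measure space $(\Omega,\mu)$ is a Poisson process on $\Omega\times[0,\infty)$ whose intensity is the product of $\mu$ and Lebesgue measure. The second coordinate is called time. For $S\subseteq\Omega$ of positive measure, the clock \emph{rings} in $S$ at the time of its first point in $S$, and $\pt(S)\in S$ is the position of that point. We use these standard facts.
\begin{enumerate}
\item The ringing time is exponential with rate $\mu(S)$, and $\pt(S)$ is uniform in $S$. Disjoint sets behave independently.
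\item If $\pt(S\cup S')\in S\cap S'$, then $\pt(S)=\pt(S')$.
\item Among independent exponential variables, each is the smallest with probability proportional to its rate, and the others then restart afresh.
\end{enumerate}

\subsection{Preprocessing}

We use a continuous form of the usual splitting of facilities. Let $\Omega=F\times[0,1)$, with Lebesgue measure $\mu$ on each interval. A point $s=(i,\theta)$ is located at the facility $i$. For $x\in\cP$ define
\[
S_j=\{(i,\theta):\theta<x_{ij}\},\qquad C(s)=\{j:s\in S_j\}.
\]
Then $\mu(S_j)=1$ and $\mu(\bigcup_jS_j)=\sum_iy_i(x)$. If $S'_j$ comes from another solution $x'$, then $\mu(S_j\triangle S'_j)=\sum_i|x_{ij}-x'_{ij}|$. All integrands below are piecewise constant.

\section{Description of Algorithm}

We describe the map $x\mapsto\Phi_x$. The following independent random choices are made once and used for every $x\in\cP$.
\begin{description}
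\item[Order:] A uniformly random order of the clients. The words \emph{earlier} and \emph{later} refer to this order.
\item[Personal data:] For each client $j$, a clock on $\Omega$, uniform thresholds $a_j\in[\frac7{16},\frac9{20}]$ and $b_j\in[\frac78,\frac9{10}]$, and a uniform label $\lambda_j\in[0,1]$.
\item[Closing data:] Uniform $U,U'\in[0,1)$, a second uniform label $\lambda'_j$ for each client, and a clock on $[0,1]$ for each element of $\cE=C\times\{0,\dots,\lfloor\log_2n\rfloor+1\}\times C\times F$.
\end{description}
The elements $e=(v,r,w,i)$ of $\cE$ are called \emph{tickets}. The ticket $e$ has \emph{holder} $v$, \emph{rank} $\rho(e)=r$, \emph{target} $w$, and \emph{facility} $i$. Ties between continuous variables have probability zero and are ignored.

\subsection{Choosing centers}

For $s\in\bigcup_jS_j$, the \emph{leader} $L(s)$ is the earliest client of $C(s)$. Client $j$ \emph{owns} $O_j=\{s:L(s)=j\}$. Put
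\[
m_j=\mu(O_j),\qquad \tau_j=\min\{1,\,8(1-m_j)\}.
\]
We apply the clock of $j$ to two sets. If $m_j>0$, the \emph{home} $h(j)$ is the facility at which $\pt(O_j)$ is located. If $m_j<1$, the \emph{parent} of $j$ is $\pi(j)=L(\pt(S_j\setminus O_j))$, which is earlier than $j$. The \emph{type} of $j$ is \emph{small} if $m_j<a_j$, \emph{large} if $m_j\ge b_j$, and \emph{medium} otherwise.

To find the center of $j$, walk along $j,\pi(j),\pi(\pi(j)),\dots$, and let $v_0,v_1,\dots$ be the non-small clients met, including $j$ if it is one. On reaching $v_q$, act as follows.
\begin{itemize}
\item If $q\ge3$ and $\lambda_{v_{q-1}}<\min\{\lambda_{v_{q-2}},\lambda_{v_q}\}$, stop and set $\ctr(j)=v_{q-2}$.
\item Otherwise, if $v_q$ is large, stop and set $\ctr(j)=v_q$.
\item Otherwise, continue.
\end{itemize}
The walk moves to earlier clients, so it stops. The sequence of all clients it visits is the \emph{trail} of $j$, with $j$ at position $0$. Let $V=\ctr(C)$ be the set of \emph{centers}, let $N(v)=\ctr^{-1}(v)$, and put $\out(j)=(\ctr(j),h(\ctr(j)))$. The following is immediate from the direction of the walk.

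\begin{observation}\label{obs:dep}
Fix $x$ and the order. Whether $\ell$ is at position $r$ of the trail of $j$ depends only on the personal data of clients later than $\ell$. The trail of $j$ and $\out(j)$ depend only on the personal data of $j$ and of earlier clients.
\end{observation}

\subsection{Selecting tickets}

The rank of a center $v$ is $\rho(v)=\lfloor\log_2|N(v)|+U\rfloor$, so that
\begin{equation}\label{eq:rank}
|N(v)|/2\le2^{\rho(v)}\le2|N(v)|.
\end{equation}
Each center $v$ with $\tau_v>0$ gets the ticket $e=(v,\rho(v),w,h(w))$, where $w=\ctr(\pi(v))$, and we set $\xi_e=\tau_v$. Note that $w$ is a center earlier than $v$. All other entries of $\xi\in[0,1]^{\cE}$ are zero.

The next step makes sense for every $\xi\in[0,1]^{\cE}$. The \emph{key} of a ticket $e$ is the time at which its clock rings in $[0,\xi_e]$, or $\infty$ if $\xi_e=0$. Let $\Xi_r=\sum_{\rho(e)=r}\xi_e$ and
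\[
\nu_r=\Big\lfloor U'+\tfrac12\sum_{r'\ge r}\Xi_{r'}\Big\rfloor-\Big\lfloor U'+\tfrac12\sum_{r'>r}\Xi_{r'}\Big\rfloor .
\]
For each $r$, select the $\nu_r$ tickets of rank $r$ with the smallest keys. Call the selected set $Z(\xi)$. Since $\nu_r\le\lceil\Xi_r/2\rceil$, only tickets with $\xi_e>0$ are selected.

\subsection{Merging and connecting}

A set $Z$ of tickets is \emph{admissible} if its holders are distinct and each target is earlier than the corresponding holder. The set selected by the algorithm is admissible. For any admissible $Z$ we now define a facility $\fac_Z(e)$ for each $e\in Z$.

Let $e'\in Z$ have holder $w$, and suppose that some ticket of $Z$ has target $w$. Let $e$ be such a ticket of highest rank, with ties broken by a fixed numbering of the holders. We call $(e,e')$ a \emph{link}. A ticket is in at most one link in each of the two roles, and targets are earlier than holders. Hence the links form vertex-disjoint paths. The \emph{junior} ticket of the link is the one of lower rank, or $e$ if the ranks are equal. The other is the \emph{senior} ticket. The rank of the link is that of its junior ticket, and its label is the label $\lambda'$ of the holder of $e$.

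Scan the links by decreasing rank, and within a rank by increasing label. Add each link to a matching if it is disjoint from those already added. For the junior ticket $e$ of a matched link, $\fac_Z(e)$ is the facility of the senior ticket. For every other $e\in Z$, it is the facility of $e$ itself.

Finally, let $Z=Z(\xi)$. For a center $v$, put $\sigma(v)=\fac_Z(e)$ if $v$ holds a ticket $e\in Z$, and $\sigma(v)=h(v)$ otherwise. The output is
\[
\Phi_x(j)=\sigma(\ctr(j)).
\]

To evaluate $\Phi$ on $T$ inputs, cut $\Omega$ at all the values $x^t_{ij}$, and cut $[0,1]$ at all the values $\xi_e$ that occur. Each clock then needs one exponential variable per interval. The algorithm thus runs in polynomial time, under the usual convention that such variables can be sampled and compared.

\section{Analysis}

Throughout, $O(\cdot)$ hides absolute constants and $O_p(\cdot)$ hides constants depending only on $p$.

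\begin{theorem}\label{thm:round}
For all $x,x'\in\cP$, every $i\in F$, every metric $d$ on $F\cup C$, and every $p\ge1$,
\begin{align}
|\Phi_x(C)|&\le\Big\lceil\sum_{i'}y_{i'}(x)\Big\rceil\quad\text{with probability }1,\label{eq:budget}\\
\Pr[i\in\Phi_x(C)]&\le\tfrac{16}7\,y_i(x),\label{eq:open}\\
\E\Big[\sum_jd(j,\Phi_x(j))^p\Big]&\le O_p(1)\sum_{i',j}x_{i'j}\,d(i',j)^p,\label{eq:conn}\\
\E[\Ham(\Phi_x,\Phi_{x'})]&\le O(1)\,\|x-x'\|_1.\label{eq:switch}
\end{align}
\end{theorem}

Take an optimal solution of \eqref{eq:lp} and set $\phi_t=\Phi_{x^t}$. By \eqref{eq:budget}, all budgets are respected. The other three inequalities bound the three parts of the objective. This proves our main result.

\begin{theorem}\label{thm:main}
For every fixed $p\ge1$, dynamic $(k,p)$-clustering has a randomized polynomial-time $O_p(1)$-approximation algorithm that never exceeds a budget. In particular, this holds for dynamic $k$-median and dynamic $k$-means.
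\end{theorem}

Two consequences are derived in Appendix~\ref{ap:cor}.

\begin{corollary}\label{cor:evo}
Evolutionary $(k,p)$-clustering has a randomized polynomial-time $O_p(1)$-approximation algorithm that uses at most $k$ labels.
\end{corollary}

\begin{corollary}\label{cor:mosaic}
The minimum mosaic problem for strings without missing entries, over any alphabet, has a randomized polynomial-time $O(1)$-approximation algorithm that uses at most $k$ founders.
\end{corollary}

Section~\ref{sec:count} proves \eqref{eq:budget} and \eqref{eq:open}, Section~\ref{sec:conn} proves \eqref{eq:conn}, and Section~\ref{sec:switch} proves \eqref{eq:switch}.

\subsection{Bounding the number of open facilities}\label{sec:count}

Write $Y=\sum_iy_i(x)=\sum_jm_j$. We first show that the values $\tau_v$ cover the excess of centers eight times over.

\begin{lemma}\label{lem:credit}
$\sum_{v\in V}\tau_v\ge8(|V|-Y)$.
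\end{lemma}
\begin{proof}
For a medium client $v$, let $v^+$ be the first non-small client among $\pi(v),\pi(\pi(v)),\dots$. Call $v$ \emph{marked} if $v^+$ is medium and $\lambda_{v^+}<\min\{\lambda_v,\lambda_{v^{++}}\}$. Every center is large or marked.

A marked center $v$ is $v_{q-2}$ on some trail, with $q\ge3$. Choose such a trail, and call its client $u=v_{q-3}$ the \emph{partner} of $v$. Then $u$ is medium and $u^+=v$, so distinct centers have distinct partners. If $u$ were marked, we would have $\lambda_v<\lambda_{v^+}$, contradicting that $v$ is marked. So no partner is a center.

Now $1-\tau_v/8=\max\{7/8,m_v\}$. This equals $m_v$ for a large center. For a marked center with partner $u$ it is at most $m_u+m_v$, since both masses are at least $7/16$. Summing gives $\sum_{v\in V}(1-\tau_v/8)\le Y$.
\end{proof}

\begin{lemma}\label{lem:select}
Fix $\xi\in[0,1]^{\cE}$. Let $\theta_r$ be the largest key selected in rank $r$, or $0$ if $\nu_r=0$. Then
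\[
|Z(\xi)|\ge\Big\lfloor\tfrac12\sum_e\xi_e\Big\rfloor,\qquad\Pr[e\in Z(\xi)]\le\xi_e,\qquad\E[\theta_r]\le1 .
\]
\end{lemma}
\begin{proof}
The first claim holds because $\sum_r\nu_r$ telescopes. For the others, we may assume that $\Xi_r>0$, where $r$ is the rank in question. Condition on $\nu_r$, and watch the clocks of rank $r$ ring. While fewer than $\nu_r$ have rung, the remaining ones have total rate at least $\Xi_r-(\nu_r-1)\ge\Xi_r/2$. Each of the first $\nu_r$ rings therefore takes expected time at most $2/\Xi_r$, and belongs to $e$ with probability at most $2\xi_e/\Xi_r$. Both claims now follow from $\E[\nu_r]=\Xi_r/2$.
\end{proof}

\begin{lemma}\label{lem:save}
$|\Phi_x(C)|\le|V|-|Z|/4$.
\end{lemma}
\begin{proof}
Let $P$ be the number of links. It equals the number of holders that are also targets in $Z$. Every facility used is the home of a center that is a target or is not a holder. Hence $|\Phi_x(C)|\le|V|-|Z|+P$.

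A maximal matching in a union of paths with $P$ edges has at least $P/3$ edges. The two holders in a matched link receive the same facility. Hence also $|\Phi_x(C)|\le|V|-P/3$. Add one quarter of the first bound to three quarters of the second.
\end{proof}

Let $H=|V|-\lceil Y\rceil$. Lemmas~\ref{lem:credit} and~\ref{lem:select} give $|Z|\ge4H$, and Lemma~\ref{lem:save} then gives \eqref{eq:budget}.

For \eqref{eq:open}, note that only homes of clients $v$ with $m_v\ge7/16$ are opened. Given the order, such a client has home $i$ with probability at most $\frac{16}7\mu(O_v\cap(\{i\}\times[0,1)))$. These measures add up to at most $y_i(x)$.

\subsection{Bounding the connection cost}\label{sec:conn}

We first define weights that depend only on $x$ and the order, and show that they bound the traffic through each client. They will be used again for the switching cost.

\subsubsection{The weight of a client}

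Let $\kappa(m)=2$ for $m<9/20$, and $\kappa(m)=1/20$ otherwise. Define a matrix $M$ indexed by clients by $M(j,j)=0$ and
\[
M(j,\ell)=\kappa(m_j)\,\mu(S_j\cap O_\ell)\qquad(j\ne\ell).
\]
A positive entry requires $\ell$ to be earlier than $j$. So there is a unique row vector $W$ with $W=\one+WM$, that is,
\begin{equation}\label{eq:W}
W_\ell=1+\int_{O_\ell}\ \sum_{j\in C(s)\setminus\{\ell\}}\kappa(m_j)W_j\,ds .
\end{equation}
Coordinatewise, $W\ge\one$ and $WM^r\le W$ for every $r\ge0$.

\begin{lemma}\label{lem:weight}
For every client $\ell$ and every set $G\subseteq C$ containing $\ell$,
\[
\E[W_\ell]\le800,\qquad\E\Big[\one\{\ell\text{ is earliest in }G\}\sum_{j\in G\setminus\{\ell\}}W_j\Big]\le800 .
\]
\end{lemma}
\begin{proof}
Reveal the order one client at a time, and let $\mathcal H_r$ be the list of the first $r$ clients. We claim that
\begin{equation}\label{eq:cond}
\E[\kappa(m_\ell)W_\ell\mid\mathcal H_r]\le40\qquad\text{whenever }\ell\notin\mathcal H_r .
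\end{equation}
We use downward induction on $r$. The case $r=n$ is vacuous.

Fix $\mathcal H_r$ and $\ell\notin\mathcal H_r$. The list up to and including $\ell$ is longer than $r$ and determines $O_\ell$. It contains none of the clients $j$ that appear in \eqref{eq:W}. Conditioning on this list and applying the induction hypothesis, we get
\[
\E[\kappa(m_\ell)W_\ell\mid\mathcal H_r]\le2+40\,\E\Big[\kappa(m_\ell)\int_{O_\ell}|C(s)|\,ds\ \Big|\ \mathcal H_r\Big].
\]
For $u\ge r$, let $A_u$ be the set of $s\in S_\ell$ such that no client of $C(s)$ is in $\mathcal H_u$, and let $\mu_u=\mu(A_u)$. Suppose $\ell\notin\mathcal H_u$. Then $\ell$ comes next with probability $1/(n-u)$, and in that case $O_\ell=A_u$. Also, each $s\in A_u$ is absent from $A_{u+1}$ with probability $|C(s)|/(n-u)$. Therefore
\begin{align*}
\E\Big[\one\{\ell\text{ comes next}\}\,\kappa(m_\ell)\int_{O_\ell}|C(s)|\,ds\ \Big|\ \mathcal H_u\Big]
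&=\kappa(\mu_u)\int_{A_u}\frac{|C(s)|}{n-u}\,ds\\
&=\E[\kappa(\mu_u)(\mu_u-\mu_{u+1})\mid\mathcal H_u].
\end{align*}
If $\ell\in\mathcal H_u$, both sides are zero. The sequence $\mu_u$ is non-increasing in $[0,1]$, and its steps that start below $9/20$ have total size at most $9/20$. So in every outcome
\[
\sum_u\kappa(\mu_u)(\mu_u-\mu_{u+1})\le2\cdot\tfrac9{20}+\tfrac1{20}=\tfrac{19}{20}.
\]
Since $2+40\cdot\frac{19}{20}=40$, this proves \eqref{eq:cond}.

As $\kappa\ge1/20$, we obtain $\E[W_j\mid\mathcal H_r]\le800$ for $j\notin\mathcal H_r$. The first inequality of the lemma is the case $r=0$. For the second, condition on the list up to and including $\ell$, and note that $\ell$ is earliest in $G$ with probability $1/|G|$.
\end{proof}

\subsubsection{Expected number of trails through a client}

Write $\E'$ and $\Pr'$ for expectation and probability given the order.

\begin{lemma}\label{lem:visit}
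There is an absolute constant $K$ such that, for all $j$, $\ell$, and $r$,
\[
{\Pr}'[\ell\text{ is at position }r\text{ of the trail of }j]\le K\,(10/11)^r\,M^r(j,\ell).
\]
\end{lemma}
\begin{proof}
Condition also on the thresholds, which fixes the types. Consider a possible beginning $j=j_0,j_1,\dots,j_r=\ell$ of the trail. None of $j_0,\dots,j_{r-1}$ is large. Suppose that $q$ of them are medium, namely $v_0,\dots,v_{q-1}$.

The events $\pi(j_a)=j_{a+1}$ are independent, with probabilities $\mu(S_{j_a}\cap O_{j_{a+1}})/(1-m_{j_a})$. If $j_a$ is small, then $m_{j_a}<9/20$, and the probability is at most $\frac{10}{11}M(j_a,j_{a+1})$. If $j_a$ is medium, then $m_{j_a}<9/10$, and it is at most $200\,M(j_a,j_{a+1})=220\cdot\frac{10}{11}M(j_a,j_{a+1})$.

In addition, the walk must not stop at any of $v_0,\dots,v_{q-1}$. So the labels of $v_1,\dots,v_{q-1}$ have no interior local minimum: they first increase and then decrease. For $q\ge1$ this has probability at most $2^q/(q-1)!$, independently of the parents. Hence the trail begins with $j_0,\dots,j_r$ with probability at most
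\[
K\,(10/11)^r\prod_aM(j_a,j_{a+1}),\qquad\text{where }K=\max_{q\ge1}\frac{440^q}{(q-1)!}<\infty .
\]
Summing over $j_1,\dots,j_{r-1}$ proves the lemma.
\end{proof}

Call a family $(X_\ell)_{\ell\in C}$ of nonnegative random variables \emph{adapted} if, given the order, $X_\ell$ depends only on the personal data of $\ell$ and of earlier clients. Put
\[
\langle X\rangle=\sum_\ell W_\ell\,\E'[X_\ell].
\]
The next lemma says that adapted costs can be collected along trails, and from parents, at a constant loss.

\begin{lemma}\label{lem:charge}
Let $X$ be adapted and let $c\ge0$ be a constant.
\begin{enumerate}
\item[(a)] Put $X'_j=\sum_r(r+1)^cX_{j_r}$, where $j_0,j_1,\dots$ is the trail of $j$. Then $\langle X'\rangle\le O_c(1)\langle X\rangle$. In particular, $\E'[\sum_{v\in V}|N(v)|X_v]\le O(1)\langle X\rangle$.
\item[(b)] Put $X''_v=\tau_vX_{\pi(v)}$, which is read as zero if $\tau_v=0$. Then $X''$ is adapted and $\langle X''\rangle\le160\langle X\rangle$.
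\end{enumerate}
\end{lemma}
\begin{proof}
By Observation~\ref{obs:dep}, $X_\ell$ is independent of the event that $\ell$ is at position $r$ of a given trail. Lemma~\ref{lem:visit} and $WM^r\le W$ give
\[
\langle X'\rangle\le K\sum_r(r+1)^c(10/11)^r\sum_\ell(WM^r)_\ell\,\E'[X_\ell]\le O_c(1)\langle X\rangle .
\]
The second statement in (a) follows because $\ctr(j)$ is on the trail of $j$ and $W_j\ge1$.

For (b), the parent of $v$ is determined by the clock of $v$, so it is independent of $X_\ell$ for every earlier $\ell$. Moreover,
\[
\tau_v\,{\Pr}'[\pi(v)=\ell]\le8\,\mu(S_v\cap O_\ell)\le160\,M(v,\ell).
\]
Now use $WM\le W$.
\end{proof}

\subsubsection{The cost of the three phases}

Fix $d$ and $p$, and define
\[
c_j=\int_{S_j}d(j,s)^p\,ds,\qquad\gamma_j=\int_{S_j\setminus O_j}d(j,L(s))^p\,ds,\qquad\Gamma=\sum_jW_j(c_j+\gamma_j).
\]
Thus $c_j=\sum_ix_{ij}d(i,j)^p$ is the fractional cost of $j$.

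\begin{lemma}\label{lem:Gamma}
$\E[\Gamma]\le O_p(1)\sum_jc_j$.
\end{lemma}
\begin{proof}
We have $d(j,L(s))^p\le2^{p-1}(d(j,s)^p+d(s,L(s))^p)$. Grouping the second terms by leader gives
\[
\Gamma\le(1+2^{p-1})\sum_jW_jc_j+2^{p-1}\sum_\ell\int_{S_\ell}d(s,\ell)^p\,\one\{L(s)=\ell\}\sum_{j\in C(s)\setminus\{\ell\}}W_j\,ds .
\]
Apply Lemma~\ref{lem:weight}, with $G=C(s)$ in the second sum.
\end{proof}

For a client $j$, and for a client $v$ with $\tau_v>0$, let
\[
J_j=\big(d(j,\ctr(j))+d(\ctr(j),h(\ctr(j)))\big)^p,\qquad\len(v)=d\big(v,h(\ctr(\pi(v)))\big).
\]
Put $\len(v)=0$ if $\tau_v=0$. For a holder $v$, $\len(v)$ is the distance to the facility of its ticket.

\begin{lemma}\label{lem:first}
$\E'[\sum_jJ_j]\le O_p(\Gamma)$ and $\E'[\sum_{v\in V}|N(v)|\,\tau_v\len(v)^p]\le O_p(\Gamma)$.
\end{lemma}
\begin{proof}
The family
\[
X_\ell=\one\{\ell\text{ not large}\}\,d(\ell,\pi(\ell))^p+\one\{\ell\text{ not small}\}\,d(\ell,h(\ell))^p
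\]
is adapted, and $\E'[X_\ell]\le10\gamma_\ell+\frac{16}7c_\ell$. So $\langle X\rangle=O(\Gamma)$.

By the triangle inequality, $J_j\le(\sum_rt_r)^p$. Here $t_r$ is the distance from the $r$-th client $j_r$ of the trail to its parent if $j_r$ comes before $\ctr(j)$ on the trail, and to its home if $j_r=\ctr(j)$. In both cases $t_r^p\le X_{j_r}$. Since $\sum_rt_r\le2\max_r(r+1)^2t_r$, we get $J_j\le2^p\sum_r(r+1)^{2p}X_{j_r}$. Lemma~\ref{lem:charge}(a) gives $\langle J\rangle=O_p(\Gamma)$, which implies the first claim.

Next, $\tau_v\len(v)^p\le2^{p-1}(\tau_vd(v,\pi(v))^p+\tau_vJ_{\pi(v)})$. We have $\E'[\tau_vd(v,\pi(v))^p]\le8\gamma_v$, and $J$ is adapted. By Lemma~\ref{lem:charge}(b), the adapted family $\tau_v\len(v)^p$ therefore has $\langle\cdot\rangle$-value $O_p(\Gamma)$. Lemma~\ref{lem:charge}(a) gives the second claim.
\end{proof}

It remains to bound the distance from a center $v$ to $\sigma(v)$. It is $d(v,h(v))$ or $\len(v)$, except when $v$ holds the junior ticket of a matched link. In that case, let $u$ hold the senior ticket. If $v$ is the target of $u$, then $\sigma(v)=h(v)$. If $u$ is the target of $v$, then
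\[
d(v,\sigma(v))\le\len(v)+d(h(u),u)+\len(u).
\]
Here $|N(v)|\le4|N(u)|$ by \eqref{eq:rank}, and each $u$ plays this role at most once. Also $\sum_{v\in V}|N(v)|\,d(v,h(v))^p\le\sum_jJ_j$. Consequently,
\[
\sum_jd(j,\Phi_x(j))^p\le O_p(1)\Big(\sum_jJ_j+\sum_{v\text{ holder in }Z}|N(v)|\len(v)^p\Big).
\]
Given the first phase, a center $v$ is a holder in $Z$ with probability at most $\tau_v$, by Lemma~\ref{lem:select}. Lemmas~\ref{lem:first} and~\ref{lem:Gamma} now give \eqref{eq:conn}.

\subsection{Bounding the switching cost}\label{sec:switch}

The map $\Phi$ is defined on all of $\cP$, and $\Ham$ satisfies the triangle inequality. So we can pass from $x$ to $x'$ one client at a time. It thus suffices to prove \eqref{eq:switch} for two solutions $x^A$ and $x^B$ that differ only at one client $j^*$. Put
\[
\varepsilon=\|x^A-x^B\|_1=\mu(S^A_{j^*}\triangle S^B_{j^*}).
\]
Superscripts $A$ and $B$ refer to the two runs. The weights $W$ and the notation $\langle\cdot\rangle$ refer to run $A$. We follow the change through the three phases.

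Let $\cB=\{j:\out^A(j)\ne\out^B(j)\}$. Let $\psi_v\in\mathbb R^{C\times F}$ have the value $\tau_v$ at the coordinate $\out(\pi(v))$, and zero elsewhere. Define
\[
\Delta=|\cB|+\sum_{v\in V^A\cap V^B}|N^A(v)|\,\|\psi^A_v-\psi^B_v\|_1 .
\]

\begin{lemma}\label{lem:stab1}
$\E[\Delta]=O(\varepsilon)$.
\end{lemma}
\begin{proof}
Call a point $s\in S^A_\ell\cup S^B_\ell$ \emph{disturbed for $\ell$} if $s\in S^A_\ell\triangle S^B_\ell$ or $L^A(s)\ne L^B(s)$. Let $\delta_\ell$ be the measure of these points, which depends only on the order.

Only points $s\in S^A_{j^*}\triangle S^B_{j^*}$ can be disturbed for any client. Such a point is disturbed for $\ell\ne j^*$ only if $\ell$ belongs to $G=C^A(s)\cup C^B(s)$ and $j^*$ is earliest in $G$. Applying both parts of Lemma~\ref{lem:weight} to $j^*$ and integrating over $s$, we get
\begin{equation}\label{eq:delta}
\E[\langle\delta\rangle]\le1600\,\varepsilon .
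\end{equation}

Now fix the order. Every point of $O^A_\ell\triangle O^B_\ell$ is disturbed for $\ell$, so $|m^A_\ell-m^B_\ell|\le\delta_\ell$. The thresholds are uniform in intervals of lengths $1/80$ and $1/40$. Hence the type of $\ell$ differs between the runs with probability at most $120\,\delta_\ell$.

If the first point of $\ell$'s clock in $O^A_\ell\cup O^B_\ell$ is undisturbed, it lies in both sets, and the two homes agree. Likewise, if the first point in $(S^A_\ell\setminus O^A_\ell)\cup(S^B_\ell\setminus O^B_\ell)$ is undisturbed, it lies in both sets and has the same leader in both runs. So, whenever the denominators are positive,
\begin{equation}\label{eq:local}
{\Pr}'[h^A(\ell)\ne h^B(\ell)]\le\frac{\delta_\ell}{m^A_\ell},\qquad{\Pr}'[\pi^A(\ell)\ne\pi^B(\ell)]\le\frac{\delta_\ell}{1-m^A_\ell}.
\end{equation}
An object that is undefined in run $B$ counts as different here.

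Call $\ell$ \emph{faulty} if its type differs, or it is not large in run $A$ and its parent differs, or it is not small in run $A$ and its home differs. This event depends only on the personal data of $\ell$, and it has probability $O(\delta_\ell)$. If the trail of $j$ in run $A$ has no faulty client, then $j$ has the same trail in run $B$ and $j\notin\cB$. Lemma~\ref{lem:charge}(a) therefore shows that the adapted family $I_j=\one\{j\in\cB\}$ satisfies
\[
\E'[|\cB|]\le\langle I\rangle\le O(1)\langle\delta\rangle .
\]

If $\tau^A_v$ and $\tau^B_v$ are both positive and sit at different coordinates, then $\|\psi^A_v-\psi^B_v\|_1=|\tau^A_v-\tau^B_v|+2\min\{\tau^A_v,\tau^B_v\}$. Otherwise this norm is $|\tau^A_v-\tau^B_v|$. In all cases,
\[
\|\psi^A_v-\psi^B_v\|_1\le8\delta_v+2\tau^A_v\,\one\{\pi^A(v)\ne\pi^B(v)\}+2\tau^A_v\,I_{\pi^A(v)} .
\]
The right-hand side is adapted. Its second term has expectation at most $16\,\delta_v$ by \eqref{eq:local}, and Lemma~\ref{lem:charge}(b) applies to its third term. So its $\langle\cdot\rangle$-value is $O(\langle\delta\rangle)$. Lemma~\ref{lem:charge}(a) now gives $\E'[\Delta]=O(\langle\delta\rangle)$, and \eqref{eq:delta} completes the proof.
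\end{proof}

For $\zeta\in\mathbb R^{\cE}$ and $Z\subseteq\cE$, write $\|\zeta\|_\rho=\sum_e2^{\rho(e)}|\zeta_e|$ and $\|Z\|_\rho=\sum_{e\in Z}2^{\rho(e)}$.

\begin{lemma}\label{lem:stab2}
Given the first phase, $\E_U\big[\|\xi^A-\xi^B\|_\rho\big]\le16\,\Delta$.
\end{lemma}
\begin{proof}
Consider the tickets with holder $v$. Let $\alpha$ and $\beta$ be the larger and the smaller of $|N^A(v)|$ and $|N^B(v)|$. If $\beta=0$, these tickets contribute at most $2\alpha=2(\alpha-\beta)$, by \eqref{eq:rank}.

Suppose $\beta>0$. If the two ranks of $v$ agree, the contribution is at most $2|N^A(v)|\,\|\psi^A_v-\psi^B_v\|_1$. If they differ, it is at most $4\alpha$. They differ with probability at most $\min\{1,\log_2(\alpha/\beta)\}\le2(1-\beta/\alpha)$, so this case contributes at most $8(\alpha-\beta)$ in expectation. The differences $\alpha-\beta$ add up, over all $v$, to at most $2|\cB|$.
\end{proof}

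\begin{lemma}\label{lem:stab3}
For all fixed $\xi,\xi'\in[0,1]^{\cE}$, we have $\E\big[\|Z(\xi)\triangle Z(\xi')\|_\rho\big]\le4\,\|\xi-\xi'\|_\rho$.
\end{lemma}
\begin{proof}
By symmetry and the triangle inequality, we may assume that $\xi'$ arises by increasing one entry $\xi_e$, of rank $r$, by $\eta$.

First update the key of $e$, keeping all the numbers $\nu_{r'}$ fixed. The selection changes only if the clock of $e$ rings in $(\xi_e,\xi_e+\eta]$ before time $\theta_r$. That part of the clock is independent of $\theta_r$, so this has probability at most $\eta\,\E[\theta_r]\le\eta$ by Lemma~\ref{lem:select}. If it happens, at most two tickets change status, both of rank $r$.

Then update the numbers $\nu_{r'}$. Those with $r'>r$ do not change. Each floor in the definition of the others changes by at most $\eta/2$ in expectation, so $\nu_{r'}$ changes by at most $\eta$ in expectation. A unit change of $\nu_{r'}$ adds or removes one ticket of rank $r'$. The total is at most $2\eta\,2^r+\eta\sum_{r'\le r}2^{r'}\le4\eta\,2^r$.
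\end{proof}

\begin{lemma}\label{lem:stab4}
For fixed admissible sets $Z$ and $Z'$, with the expectation taken over the labels $\lambda'$,
\[
\E\big[\|\{e\in Z\cap Z':\fac_Z(e)\ne\fac_{Z'}(e)\}\|_\rho\big]\le24\,\|Z\triangle Z'\|_\rho .
\]
\end{lemma}
\begin{proof}
Subsets of admissible sets are admissible. Passing from $Z$ to $Z'$ through $Z\cap Z'$, we may therefore assume that $Z'=Z\cup\{e^*\}$. Let $r=\rho(e^*)$.

Adding $e^*$ creates at most two links, both containing $e^*$. It destroys at most one link, namely that of a ticket which $e^*$ replaces as the highest-ranked one for its target. All three links have rank at most $r$. Make these changes one at a time, with the deletion first, so that the links always form disjoint paths.

An old ticket changes its value of $\fac$ only if it is the junior ticket of a link that enters or leaves the matching. It then has the same rank as that link. So it suffices to prove the following. When one link $f$ of rank at most $r$ is inserted or deleted, the expected sum of $2^{\text{rank}}$ over the links that change status is at most $8\cdot2^r$.

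A link other than $f$ changes status only if an adjacent link that is scanned before it changes status. Hence the links on the path from $f$ to any changed link are scanned in that order. In one direction from $f$, consider the longest run of links along which the rank does not increase. Its links of any given rank $r'$ are consecutive. The $a$-th of them can change only if the first $a$ have increasing labels, which has probability $1/a!$. Since $\sum_{a\ge1}1/a!<7/4$, the expected sum over $f$ and both directions is at most
\[
2^r+2\cdot\tfrac74\sum_{r'\le r}2^{r'}\le8\cdot2^r.\qedhere
\]
\end{proof}

We can now finish the proof. Let $j\notin\cB$ have center $v$, and suppose that $j$ is assigned differently in the two runs. Then $v$ holds a ticket in at least one run, since otherwise $j$ is assigned to the common home of $v$. So $v$ holds a ticket $e$ that either lies in $Z^A\triangle Z^B$, or lies in $Z^A\cap Z^B$ and has different values of $\fac$. By \eqref{eq:rank}, each such ticket accounts for at most $2\cdot2^{\rho(e)}$ clients. Applying Lemmas~\ref{lem:stab4}, \ref{lem:stab3}, \ref{lem:stab2}, and~\ref{lem:stab1} in turn, we obtain
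\begin{align*}
\E[\Ham(\Phi_{x^A},\Phi_{x^B})]&\le\E[|\cB|]+50\,\E\big[\|Z^A\triangle Z^B\|_\rho\big]\\
&\le\E[|\cB|]+200\,\E\big[\|\xi^A-\xi^B\|_\rho\big]\le O(1)\,\E[\Delta]=O(\varepsilon).
\end{align*}
This proves \eqref{eq:switch} and completes the proof of Theorem~\ref{thm:round}.

\appendix
\section{Clusters with moving centers}\label{ap:cor}

Both corollaries use the instance in which $F$ is a copy of $C$, each facility is always located at its client, there are no opening costs, and $k_t=k$. We translate solutions in both directions.

\subsection{Evolutionary clustering}

\begin{lemma}\label{lem:labels}
Suppose that an evolutionary solution has clustering cost $A$ and makes $B$ label changes. Then \eqref{eq:lp} has a feasible solution with connection cost at most $2^pA$ and $\sum_{t<T}\|x^t-x^{t+1}\|_1\le6B$.
\end{lemma}
\begin{proof}
At each time step, assign each client uniformly to the members of its own cluster. Every nonempty cluster contributes $1$ to $\sum_iy_i$, so the budget holds. A cluster $G$ with center $c$ has connection cost
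\[
\frac1{|G|}\sum_{i,j\in G}d_t(i,j)^p\le2^p\sum_{j\in G}d_t(j,c)^p .
\]
A client that changes its label contributes at most $2$ to $\|x^t-x^{t+1}\|_1$. Let $G$ and $G'$ be the clusters of one label at times $t$ and $t+1$. The clients that keep this label contribute
\[
2\,|G\cap G'|\Big(1-\frac{|G\cap G'|}{\max\{|G|,|G'|\}}\Big)\le2\,|G\triangle G'| .
\]
The sizes $|G\triangle G'|$ add up, over all labels and time steps, to $2B$.
\end{proof}

Conversely, take assignments $\phi_t$ that use at most $k$ facilities each. Give distinct labels in $[k]$ to the facilities in use at each time step, letting a facility keep its label as long as it stays in use. Place the center of each label at its facility. The clustering cost equals the connection cost, and a client changes its label only when it switches facility. Together with Lemma~\ref{lem:labels} and Theorem~\ref{thm:round}, this proves Corollary~\ref{cor:evo}.

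\subsection{Minimum mosaic}

The input consists of $n$ strings of length $T$ and an integer $k$. A solution consists of $k$ founder strings and, for every input string and position, a founder that agrees with the string at that position. A \emph{breakpoint} is a change of founder between consecutive positions of an input string. The goal is to minimize the number of breakpoints. A solution exists exactly when no position shows more than $k$ symbols.

Let $d_t(j,j')$ be $0$ if strings $j$ and $j'$ agree at position $t$, and $1$ otherwise. Mosaics are then exactly the evolutionary solutions of clustering cost zero. Minimize $\sum_t\|x^t-x^{t+1}\|_1$ over the feasible solutions of \eqref{eq:lp} with connection cost zero. By Lemma~\ref{lem:labels}, the minimum is at most six times the optimal number of breakpoints.

By \eqref{eq:conn}, the rounded assignments have connection cost zero with probability $1$. By \eqref{eq:budget} and \eqref{eq:switch}, labeling them as above gives a mosaic with at most $k$ founders whose expected number of breakpoints is within a constant factor of the optimum. This proves Corollary~\ref{cor:mosaic}.

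The assumption that no entries are missing is necessary unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Given a graph, take one string per vertex and one position per edge. At that position, give the two endpoints different symbols and leave all other entries missing. A mosaic with $k$ founders and no breakpoints then exists exactly when the graph is $k$-colorable.

\end{document}
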